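\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ol}{\overline}
\newcommand{\tqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

\begin{document}

\title[Euler classes and stunted projective spaces]{Euler classes and the Real-oriented cohomology\\ of stunted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
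Balderrama computed the $ER$-cohomology of all infinite stunted real projective spectra, for $ER$ the fixed points of an even-periodic Real Landweber exact $C_2$-spectrum. We give an elementary proof of his theorem in the same generality. The permanent cycle that drives the computation is a unit multiple of an Euler class for the Klein four group, so no power operations are needed to construct it. The Bockstein spectral sequence then reduces to a table of four maps between cyclic modules over a power series ring.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation acts on many complex-oriented cohomology theories $E$, and the fixed points $ER$ are to $E$ as $KO$ is to $KU$. The foundations of this subject are due to Araki \cite{araki} and Hu--Kriz \cite{hukriz}. Kitchloo and Wilson introduced a Bockstein spectral sequence leading from $E$-cohomology to $ER$-cohomology \cite{kw07,kw08}, and used it to study the Real Johnson--Wilson cohomology of real projective spaces and of $BO(q)$ \cite{kw08,kw15}.

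Fix a strongly even, Real Landweber exact $C_2$-spectrum $E\bbR$ \cite[Section 3]{hillmeier} with a unit $\ol u\in\pi_{1+\sigma}E\bbR$, where $\sigma$ is the sign representation. Denote its underlying spectrum by $E$ and its fixed points by $ER$. For $w\in\bbZ$, the stunted projective spectrum $P_w$ is the Thom spectrum of $w\sigma$ over $\bbR P^\infty$. Given a spectrum $X$, let $b(X)=F(EC_{2+},i_\ast X)$ be the Borel $C_2$-spectrum defined by the trivial action, so that
\[
\pi_{c+w\sigma}b(X)=X^{-c}P_w.
\]
The main theorem of Balderrama's paper \cite{bal} describes the ring $\pi_\star b(ER)$, up to the filtration by powers of a class $x\in\pi_1ER$.

The proof in \cite{bal} rests on a permanent cycle $\xi$. It is produced by passing to periodic complex cobordism, using its conjugation-invariant $\mathbb{E}_\infty$ structure, evaluating a total square, and applying a general theorem on power operations in spectral sequences \cite{baltotal}. The pages of the spectral sequence are then computed as completed rings with generators and relations, starting from the Hu--Kriz differentials.

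Our proof simplifies both parts. First, two groups of order two are in play, and their product has three nontrivial real characters. Up to units, their Euler classes are $x$, the Euler class $\rho$ of $\sigma$, and $\xi$. This constructs $\xi$ and identifies its cofiber in one step, using only a Thom class. Second, in each degree, each page of the singly graded Bockstein spectral sequence is a cyclic $E_0[[z]]$-module. The differential is multiplication by one of four elements, and the generators and relations of the answer can be read from these. We need no structured ring spectra and no reduction to a universal case. The Hu--Kriz differentials and the Borel completeness of $E\bbR$ come out of the argument as well.

\begin{rmk}
Several ideas below are borrowed. From \cite{bal} we take the plan of treating all $P_w$ together, of computing with $x$ set to $1$, and of constraining differentials by the equation $d(\xi^{2^n})=0$. Our derivation of the Hu--Kriz differentials is a variant of \cite[Remark 5.2]{bal}. Kitchloo and Wilson obtain permanent cycles by restricting Real Chern classes to $\bbR P^\infty$ and $BO(q)$ \cite{kw08,kw15}, and our lift of $\xi$ is the Thom space form of their class. Gradings by representations of the Klein four group appear in the work of Hu--Kriz on Hermitian cobordism \cite{hermitian}, and Li--Lorman--Quigley \cite{llq} compare stunted projective spectra with their Real analogues.
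\tqed
\end{rmk}

\section{Summary}\label{sec:summary}

We use the notation of \cite{bal}. Let $u\in\pi_2E$ underlie $\ol u$, and let $x\in\pi_1ER$ be the product of $\ol u$ with the Euler class of $\sigma$. In $\pi_\star b(E)$ we have the Euler class $\rho$, of degree $-\sigma$, and the Thom class $\tau^{-2}$ of $\bbC\otimes\sigma$, of degree $2\sigma-2$. Put
\[
t=\tau^{-2}u,\qquad \xi=\rho t,\qquad z=\rho\xi,
\]
of degrees $2\sigma$, $\sigma$, and $0$. The first result is \cite[Theorem 2.1]{bal}.

\begin{theorem}[Sections \ref{sec:euler} and \ref{sec:conv}]\label{thm:xi}
The class $\xi$ lifts to a class $\ol\xi\in\pi_\sigma b(ER)$ whose underlying class is $x$, and which fits into a cofiber sequence of $C_2$-spectra
\[
\Sigma^\sigma b(ER)\xrightarrow{\ \ol\xi\ }b(ER)\longrightarrow E\bbR.
\]
\end{theorem}

Let $u_n\in E_0$ be the degree zero form of $v_n$, and set $I_n=(u_0,\ldots,u_{n-1})$. Fix series $h_n\in E_0[[z]]$ with
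\[
[2](z)=zh_0,\qquad h_n(0)=u_n,\qquad h_n\equiv u_n+z^{2^n}h_{n+1}\pmod{I_n},
\]
and put $w_n=\rho^{2^{n+1}}h_{n+1}$. Any such choices will do. For instance, $z^{2^n}h_n$ may be the sum of the terms of $[2](z)$ of degree at least $2^n$, because $[2](z)$ is a series in $z^{2^n}$ modulo $I_n$. The main result is \cite[Theorem 2.3]{bal}.

\begin{theorem}[Sections \ref{sec:bock} and \ref{sec:conv}]\label{thm:main}
For $n\geq0$ and $k,l\in\bbZ$, consider the three families
\begin{equation}\label{eq:families}
\tau^{2^{n+2}l}u^{2^{n+1}k}u_n,\qquad
\tau^{2^{n+1}(2l+1)}u^{2^{n+1}k}h_n,\qquad
\tau^{2^{n+2}l}u^{2^{n+1}k}w_n.
\end{equation}
Let $Z$ be the $(\rho,\xi)$-adic completion, inside $\pi_\star b(E)$, of the $E_0$-algebra generated by $\rho$, $\xi$, and the first two families. Then $Z$ contains the third family, and
\[
\operatorname{gr}_x\pi_\star b(ER)\cong Z[x]/B,
\]
where $B$ is the ideal generated by $x^{2^{n+1}-1}$ times the classes \eqref{eq:families}, for all $n,k,l$.
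\tqed
\end{theorem}

The proof also determines every differential in the $x$-Bockstein spectral sequence. We do not revisit the applications in \cite{bal} to transfers, hidden extensions, and Mahowald invariants.

\section{Even-periodic Real-oriented spectra}\label{sec:even}

This section collects standard material. Our hypotheses on $E\bbR$ enter only as follows.
\begin{itemize}
\item It is a Real-oriented homotopy commutative ring with the unit $\ol u$. Hence Real line bundles have Thom classes, and $E\bbR^0\bbC P^\infty$ is a power series ring over $\pi_0E\bbR$ on $\ol u$ times the orientation \cite{araki}, \cite[Section 2]{hukriz}.
\item It is strongly even: $\pi_0E\bbR\cong E_0$ by restriction, $\pi_{-1}E\bbR=0$, and $E_\ast=E_0[u^{\pm1}]$.
\item The spectrum $E$ is Landweber exact, so $u_n$ acts injectively on $E_0/I_n$.
\end{itemize}
Until Section \ref{sec:conv}, we take $ER$ to mean $E^{\h C_2}$. There we show that this agrees with $E\bbR^{C_2}$. Abbreviate
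\[
\Pi=\pi_\star b(ER),\qquad A=\pi_\star b(E),\qquad R_n=(E_0/I_n)[[z]],
\]
and call $c$ the \emph{coweight} of the degree $c+w\sigma$.

\begin{lemma}\label{lem:regular}
Multiplication by $h_n$ on $R_n$ preserves the order of vanishing at $z=0$. For $e\geq0$, the module $R_n/(z^eh_n)$ is $z$-adically separated, and $u_n$ acts injectively on it.
\end{lemma}
\begin{proof}
The first claim holds as $h_n(0)=u_n$ is a nonzerodivisor. So if a sequence $z^eh_nq_k$ converges, then $q_k$ converges, and the ideal $(z^eh_n)$ is closed. Finally, suppose $u_nf=z^eh_nq$. In $R_{n+1}=R_n/(u_n)$ this reads $z^{e+2^n}h_{n+1}q=0$. Thus $q=u_nq'$, and $f=z^eh_nq'$.
\end{proof}

\begin{lemma}\label{lem:A}
The ring $A$ vanishes in odd coweights, $u$ and $t$ are units, and
\[
A_0=R_0/(zh_0),\qquad A_\sigma=R_0/(h_0)\{\xi\}.
\]
\end{lemma}
\begin{proof}
The Thom isomorphism shows that $t$ is a unit, and the Gysin sequence gives $E^\ast\bbR P^\infty=E^\ast[[z]]/([2](z))$. Multiplication by $\rho$ identifies $E^\ast P_1$ with the reduced cohomology of $\bbR P^\infty$. This is the ideal generated by $z=\rho\xi$, whose annihilator is $(h_0)$.
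\end{proof}

Mapping $C_{2+}\to S^0\to S^\sigma$ into $E\bbR$ and using the unit $\ol u$ gives a cofiber sequence
\begin{equation}\label{eq:xcof}
\Sigma E\bbR\xrightarrow{\ x\ }E\bbR\longrightarrow F(C_{2+},E\bbR),
\end{equation}
and hence an exact couple
\[
\Pi_{\star-1}\xrightarrow{\ x\ }\Pi_\star\xrightarrow{\ p\ }A_\star\xrightarrow{\ \partial\ }\Pi_{\star-2}.
\]
For $r\geq0$ set $Z_r=\partial^{-1}(x^r\Pi)$ and $B_r=p(\ker x^r)$. Then $B_r$ is an ideal of the ring $p(\Pi)\subset Z_r$, and exactness gives
\begin{equation}\label{eq:gr}
\operatorname{gr}_x\Pi\cong\bigoplus_{s\geq0}\bigl(p(\Pi)/B_s\bigr)x^s.
\end{equation}
The differential $d_r$ on $Z_{r-1}/B_{r-1}$ is defined by $d_r(y)=p(y')$ when $\partial y=x^{r-1}y'$. It has degree $-(r+1)$ and homology $Z_r/B_r$. This is the $x$-Bockstein spectral sequence with the powers of $x$ suppressed.

The spheres $S(s\sigma)$ are the skeleta of $EC_2$, so this is also the homotopy fixed point spectral sequence of the spectra $F(P_w,E)$. It therefore has the usual multiplicative properties; see \cite[Section 2.3 and Lemma 4.8]{hillmeier} and compare \cite[Theorem 2.1]{kw15}. Namely, each $d_r$ is $p(\Pi)$-linear and vanishes on $p(\Pi)$. With the sign of $\partial$ suitably normalized, $d_1=u^{-1}(1-\psi)$, where $\psi$ is the ring involution of $A$ given by conjugation. In particular $d_1(u)=2$, as $\psi(u)=-u$. For $r\geq2$, the differential $d_r$ is a derivation of the $\mathbb{F}_2$-algebra $Z_{r-1}/B_{r-1}$.

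Finally, passing to underlying classes and then pulling back along $\bbR P^\infty\to\ast$ gives natural maps
\[
\epsilon\colon\pi_{c+w\sigma}b(X)\longrightarrow\pi_{c+w}X\longrightarrow\pi_{c+w}b(X).
\]
These form a multiplicative endomorphism of the exact couple. On $A$ we have $\epsilon(t)=\epsilon(u)=u$ and $\epsilon(f(z))=f(0)$.

\section{The third Euler class}\label{sec:euler}

To tell the two copies of $C_2$ apart, write $\mu$ for the one used in forming $b(-)$ and $\Gamma$ for the one acting by conjugation. Let $G=\mu\times\Gamma$ act on $E$ through $\Gamma$, and work in the category of spectra with $G$-action. Then $E^{\h\Gamma}$, with its residual action, is $b(ER)$.

The nontrivial real characters of $G$ are the sign representation $\sigma$ of $\mu$, the sign representation $\alpha$ of $\Gamma$, and $\beta=\sigma\otimes\alpha$. The Euler classes of the first two give $\rho$ and $x$. The third gives $\xi$.

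\begin{prop}\label{prop:xi}
There is a class $\ol\xi\in\Pi_\sigma$ with $p(\ol\xi)=\xi$ and $\epsilon(\ol\xi)=x$, and a cofiber sequence
\[
\Sigma^\sigma b(ER)\xrightarrow{\ \ol\xi\ }b(ER)\longrightarrow F(EC_{2+},E\bbR).
\]
Moreover, $p(\Pi)$ contains the subring $\Lambda\subset A$ generated by $E_0[[z]]$, $\rho$, and $\xi$.
\end{prop}
\begin{proof}
We have $\bbC\otimes\sigma=\sigma\oplus\beta$, where $\Gamma$ acts on $\bbC$ by conjugation. So $(S^{\sigma+\beta})_{\h\mu}$ is the Thom space of a Real line bundle over $\bbR P^\infty$. Its Thom class, multiplied by $\ol u$, is a $G$-equivariant map
\[
\ol t\colon S^{\sigma+\beta}\longrightarrow E
\]
which restricts to $t$ over $\mu$ and to $\ol u$ over $\Gamma$. Let $\ol\xi$ be its composite with the inclusion $S^\sigma\subset S^{\sigma+\beta}$. This restricts to $\rho t=\xi$ over $\mu$ and to $x$ over $\Gamma$, as required.

The kernel of $\beta$ is the diagonal $\Delta\subset G$, so there is a cofiber sequence $G/\Delta_+\to S^0\to S^\beta$. Map it into $E$. Multiplication by $\ol t$ is an equivalence $\Sigma^\sigma E\simeq F(S^\beta,E)$, as its underlying class $u$ is a unit. We obtain a cofiber sequence
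\[
\Sigma^\sigma E\xrightarrow{\ \ol\xi\ }E\longrightarrow F(G/\Delta_+,E).
\]
Now take $\Gamma$-homotopy fixed points. Since $\Gamma$ acts simply transitively on $G/\Delta$, the last term becomes $E$, with $G/\Gamma\cong\Delta$ acting by conjugation. The associated Borel spectrum is $F(EC_{2+},E\bbR)$.

For the last claim, $\rho$ comes from the sphere, and every element of $E_0[[z]]\cong E\bbR^0\bbC P^\infty$ gives a class in $\Pi_0$ by restriction to the fixed points $\bbR P^\infty\subset\bbC P^\infty$.
\end{proof}

\section{The Bockstein spectral sequence}\label{sec:bock}

Throughout this section $N=2^n$ and $Q_n=Z_{N-1}/B_{N-1}$. We first name the generators of $Q_n$. Given $w\in\bbZ$, write $w=2j\pm a$ with $N\mid j$ and $0\leq a\leq N$, and define a class of degree $w\sigma$ by
\[
g_n=g_n(w)=\begin{cases}\xi^at^j&\text{if }w=2j+a,\\ \rho^at^j&\text{if }w=2j-a.\end{cases}
\]
Thus $a$ is the distance from $w$ to $2N\bbZ$. When $a=N$ there are two choices of $j$, and they give the same class because $\xi^N=\rho^Nt^N$. That identity also gives
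\begin{equation}\label{eq:flip}
z^{N-a}\cdot\xi^at^j=\rho^{2N-a}t^{j+N},\qquad z^{N-a}\cdot\rho^at^j=\xi^{2N-a}t^{j-N}.
\end{equation}
So if $a'$ is the distance from $w$ to $4N\bbZ$, then
\begin{equation}\label{eq:next}
(g_{n+1},a')=\begin{cases}(g_n,\ a)&\text{if $j/N$ is even},\\ (z^{N-a}g_n,\ 2N-a)&\text{if $j/N$ is odd}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:pages}
The following hold for all $n\geq0$.
\begin{enumerate}
\item[(a)] $Q_n$ is concentrated in the degrees $2i+w\sigma$ with $N\mid i$, where it is the cyclic module
\[
R_n/(z^{N-a}h_n)\{u^ig_n\}.
\]
\item[(b)] We have $d_r=0$ for $N\leq r<2N-1$, and $d=d_{2N-1}$ is given by $d(u^ig_n)=\kappa\,u^{i-N}g_n$. The element $\kappa$, and the ideal $K\subset R_n$ of those $f$ with $d(fu^ig_n)=0$, are as follows.
\[
\begin{array}{ccccc}
\toprule
\text{row}&i/N&j/N&\kappa&K\\
\midrule
1&\text{even}&\text{even}&0&(1)\\
2&\text{odd}&\text{even}&u_n&(z^{N-a}h_n)\\
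3&\text{even}&\text{odd}&h_n&(z^{N-a})\\
4&\text{odd}&\text{odd}&u_n-h_n=-z^Nh_{n+1}&(h_n)\\
\bottomrule
\end{array}
\]
\end{enumerate}
In particular $d(u^{2^n})=u_n$ and $d(\tau^{2^{n+1}})=-w_n$.
\end{theorem}
\begin{proof}
For $n=0$, part (a) is Lemma \ref{lem:A}. Assume (a) for $n$, and (b) for $n-1$ if $n\geq1$. We prove (b) for $n$ and (a) for $n+1$.

As $Q_n$ lies in coweights divisible by $2N$, we have $d_r=0$ for $N\leq r<2N-1$. Also $p(\Pi)/B_s$ is a subquotient of $Q_n$ for $s\geq N-1$, so by \eqref{eq:gr},
\begin{equation}\label{eq:sparse}
x^s\Pi/x^{s+1}\Pi\text{ lies in coweights congruent to $s$ modulo $2N$, for }s\geq N-1.
\end{equation}

\emph{Step 1: $d(u^N)=u_n$.} We know this for $n=0$, so let $n\geq1$. Since $zt=\xi^2$, row 4 of the previous stage gives $d_{N-1}((ut)^{N/2})=-\xi^Nh_n$. Choose a lift $\ol h_n\in\Pi_0$ of $h_n$. Then
\[
\partial\bigl((ut)^{N/2}\bigr)+x^{N-2}\,\ol\xi{}^N\,\ol h_n\in x^{N-1}\Pi.
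\]
This element has coweight $N-2$, so it lies in $x^{2N-1}\Pi$ by \eqref{eq:sparse}. Applying $\epsilon$ gives
\[
\partial(u^N)+x^{2N-2}\epsilon(\ol h_n)\in x^{2N-1}\Pi.
\]
Hence $d(u^N)=-h_n(0)=u_n$, as $2=0$ in $Q_n$.

\emph{Step 2: $d(t^N)=h_nu^{-N}t^N$.} By (a), we may write $d(t^N)=\lambda u^{-N}t^N$ with $\lambda\in R_n$, well defined modulo $z^Nh_n$. Multiplying by $\rho^N$ gives
\[
\lambda u^{-N}\xi^N=d(\xi^N)=0.
\]
By (a) with $w=a=N$, this says that $\lambda=fh_n$ for some $f\in R_n$. Applying $\epsilon$ to $d(t^N)$ and comparing with Step 1 gives $f(0)u_n=u_n$ in $E_0/I_n$, so $f(0)=1$. We must show that $f\equiv1$ modulo $z^N$, and for $n=0$ we are done. For $n\geq1$, the Leibniz rule gives
\[
0=dd(t^N)=fh_n(\lambda-u_n)u^{-2N}t^N.
\]
Thus $z^Nh_n$ divides $fh_n(\lambda-u_n)$. As $f$ is a unit and $h_n$ is a nonzerodivisor, $fh_n=\lambda\equiv u_n\equiv h_n$ modulo $z^N$. Hence $f\equiv1$ modulo $z^N$ by Lemma \ref{lem:regular}.

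\emph{Step 3: the table.} Since $d$ is $\Lambda$-linear, it suffices to find $\kappa$ for the monomials $u^it^j$. For $n\geq1$, the Leibniz rule gives $\kappa=(i/N)u_n+(j/N)h_n$, in characteristic $2$. For $n=0$, Step 2 says $\psi(t)=(1-h_0)t$, so $\kappa=1-(-1)^i(1-h_0)^j$, where $(1-h_0)^2=1+zh_0h_1=1$ in $A_0$. Both formulas agree with the table.

By (a), the ideal $K$ consists of those $f$ with $\kappa f\in(z^{N-a}h_n)$. Row 1 is clear, and rows 2 and 3 follow from Lemma \ref{lem:regular}. In row 4, $f\in K$ implies $u_nf\in(h_n)$, so $f\in(h_n)$ by the same lemma. Conversely $h_n\in K$, as $z^N$ divides $\kappa$.

\emph{Step 4: homology.} With $w$ fixed, $d$ interchanges rows 1 and 2, and interchanges rows 3 and 4. The table shows that the homology vanishes in rows 2 and 4. In row 1 it is
\[
R_n/(z^{N-a}h_n,\,u_n)=R_{n+1}/(z^{2N-a}h_{n+1}),
\]
generated by $u^ig_n$. In row 3 it is
\[
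(z^{N-a})/(z^{N-a}h_n,\,z^Nh_{n+1})\cong R_n/(h_n,\,z^ah_{n+1})=R_{n+1}/(z^ah_{n+1}),
\]
generated by $z^{N-a}u^ig_n$. By \eqref{eq:next}, this is (a) for $n+1$.
\end{proof}

The main theorem is now read from the table: the column $\kappa$ gives $B$, and the column $K$ gives $Z$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M_n$ be the set of monomials $u^it^j$ with $i$ and $j$ divisible by $N$. As $\tau^2=ut^{-1}$, the families \eqref{eq:families} are
\[
u_nM_{n+1},\qquad h_nu^Nt^NM_{n+1},\qquad w_nM_{n+1}.
\]
Since $z^Nh_{n+1}=w_nt^N$, these are, up to sign, exactly the values of $d$ on the monomials of $M_n$ in rows 2, 3, and 4. Now $M_n$ spans $Q_n$ over $\Lambda$. Therefore $B_s$ is the $\Lambda$-span of the classes \eqref{eq:families} with $2^{n+1}-1\leq s$. In particular, all three families lie in $p(\Pi)$. By \eqref{eq:gr}, it remains to show that $p(\Pi)=Z$.

Let $Z'\subset p(\Pi)$ be the $\Lambda$-algebra generated by the first two families. Fix a degree $2i+w\sigma$. We claim that in this degree
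\begin{equation}\label{eq:cycles}
Z_{N-1}=Z'+R_0\,u^ig_n\quad\text{if }N\mid i,\qquad\quad Z_{2N-1}=Z'\quad\text{if $i/N$ is odd}.
\end{equation}
The first equation holds for $n=0$. Given it for $n$, the group $Z_{2N-1}$ is spanned over $R_0$ by $Z'$, by $I_nu^ig_n$, and by $u^ig_n$ times the listed generator of $K$. Here $I_nu^ig_n\subset Z'$, since $u^it^j\in M_{m+1}$ for all $m<n$. In rows 1 and 3, the remaining generator is $u^ig_{n+1}$. In row 4, and by \eqref{eq:flip} also in row 2, it is a power of $\rho$ or $\xi$ times a member of the second family. This proves \eqref{eq:cycles} by induction.

If $i\neq0$, then $i/N$ is odd for some $n$. If $i=0$, then $g_n\in\Lambda$ once $N\geq|w|$. In either case $Z_r=Z'$ in this degree for large $r$. As $Z'\subset p(\Pi)\subset Z_r$, we conclude that $p(\Pi)=Z'$.

Finally, we check that completion adds nothing to $Z'$. In each degree of $A$, the $(\rho,\xi)$-adic topology is the $z$-adic topology, and $Z$ lies between $Z'$ and its closure. If $N\mid i$, then $Z_{N-1}$ is open by \eqref{eq:next} and \eqref{eq:cycles}, and hence closed. This settles $i=0$. If $i/N$ is odd, then $Z'$ is the kernel of the continuous map $d\colon Z_{N-1}\to R_n/(z^{N-a}h_n)$, whose target is separated by Lemma \ref{lem:regular}. So $Z'$ is closed, and $Z'=Z$.
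\end{proof}

\begin{ex}
In degree $5\sigma$ we have $g_0=g_1=\xi t^2$, $g_2=\rho^3t^4=zg_1$, and $g_n=\xi^5=z^2g_1$ for $n\geq3$. The permanent cycles in this degree are therefore $(2,u_1z,z^2)\cdot\xi t^2$.
\tqed
\end{ex}

\section{Convergence and Borel completeness}\label{sec:conv}

So far we have worked with homotopy fixed points. The following proposition shows that they agree with the genuine fixed points, and identifies the cofiber in Proposition \ref{prop:xi} with $E\bbR$. It thus completes the proofs of Theorems \ref{thm:xi} and \ref{thm:main}.

\begin{prop}
The $x$-adic filtration of $\Pi$ is complete and separated, and the map $E\bbR\to F(EC_{2+},E\bbR)$ is an equivalence.
\end{prop}
\begin{proof}
A homotopy fixed point spectral sequence is a conditionally convergent half-plane spectral sequence with entering differentials. By Boardman's criterion \cite[Theorem 7.1]{boardman}, such a spectral sequence converges strongly if $\lim^1_rZ_r=0$. This holds here, as we saw that $Z_r$ stabilizes in each degree. The first claim follows.

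Given $s>0$, apply \eqref{eq:sparse} with $N\leq s<2N$ to see that $x^s\Pi/x^{s+1}\Pi$ vanishes in degree $0$. Hence $p\colon\Pi_0\to A_0$ is injective, and so is its retract $\pi_0E^{\h C_2}\to E_0$. Let $C$ be the cofiber of $E\bbR^{C_2}\to E^{\h C_2}$. By strong evenness, this map is onto on $\pi_0$ and its source has $\pi_{-1}=0$, so $\pi_0C=0$. Fixed points and homotopy fixed points agree for $F(C_{2+},E\bbR)$, so \eqref{eq:xcof} gives $\Sigma C\simeq C$. Thus $C=0$.
\end{proof}

\end{document}
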